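# Stability of Dynamic Flows with Adaptive Route Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an *instantaneous dynamic equilibrium (IDE)*, flow particles move through a network of queues and, at every node, continue along a path that is shortest for the current queue lengths. We ask whether this rule keeps the queues bounded whenever the network is able to carry the inflow. The answer depends on the number of sinks. We prove:

1. With one sink, every IDE has bounded queues as soon as some feasible flow does. This includes the previously open case of a constant inflow equal to the capacity of a minimum cut. Under constant overload, every IDE delivers the maximum possible volume up to an additive constant.
2. For single-sink networks with $m$ edges of unit capacity and transit time, and inflows that never exceed the capacity of a cut, the worst-case volume in the network is $2^{\Theta(m)}$.
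3. With two sinks, the queues of every IDE can grow linearly under constant inflows strictly below capacity.
4. With four sinks, this can happen at arbitrarily low utilization, and the fraction of the inflow that is delivered can be arbitrarily small.

## 1 Introduction

Vickrey's deterministic queue model [15] is a standard description of congestion that changes over time. Each edge $e$ of a directed graph has a transit time $\tau_e>0$ and a capacity $\nu_e>0$, and inflow above the capacity waits in a first-in-first-out (FIFO) queue. To predict traffic, one adds a rule for route choice. In a classical *dynamic equilibrium*, travelers foresee all future queues. In an *instantaneous dynamic equilibrium (IDE)*, as defined by Graf, Harks and Sering [11], they see only the present queues and replan at every node, as a navigation device would.

A basic requirement for a routing rule is *stability*: if the demand fits into the network, the queues should stay bounded however long the inflow lasts. For IDE this is not evident. Particles may travel along cycles, and an edge of a minimum cut may be idle while flow waits elsewhere. If the inflow equals the cut capacity, capacity lost in this way is never recovered. Stability then requires the total loss over an infinite horizon to be finite.

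In this paper we prove stability for all single-sink networks and show that it fails from two sinks on.

### 1.1 An Example

Consider the network with nodes $s,x,z,t_1,t_2$ and the following edges.

| edge | $sx,\ sz$ | $xs,\ xt_2,\ zt_2$ | $zt_1$ | $xt_1$ |
|---|---|---|---|---|
| $(\tau_e,\nu_e)$ | $(4,1)$ | $(1,1)$ | $(2,1)$ | $(1,\ 0.01)$ |

Commodity 1 enters at $s$ at rate $0.48$ and travels to $t_1$. Commodity 2 enters at $s$ at rate $1.48$ and travels to $t_2$. A planner can send $0.98$ units of commodity 2 via $x$ and everything else via $z$. No edge is then used at more than 98% of its capacity.

In an IDE, commodity 2 keeps the queues on $sx$ and $sz$ equal. Commodity 1 therefore chooses $sx$ whenever the narrow edge $xt_1$ is nearly empty. Its first particles fill that edge, and most of those behind them return to $s$, having used capacity on $sx$ in vain. When the narrow edge has drained, the process starts again. Longer queues make each such episode longer, so the waste remains a fixed share of the traffic. We will see that the queues grow linearly. If $t_1$ and $t_2$ are merged, they stay bounded.

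### 1.2 Related Work

Graf, Harks and Sering [11] proved that IDE exist. For inflows of finite duration, they showed that single-sink IDE terminate, while two-sink IDE may cycle forever. Their termination proof grows a lightly loaded subgraph around the sink, from which flow cannot escape. Graf and Harks [10] made this argument quantitative using *sink-like subgraphs*. In [9] they gave a finite algorithm for single-sink IDE and exhibited oscillating equilibria. The termination results concern a finite total volume and do not decide stability under permanent inflow.

For classical dynamic equilibria with one source and one sink, Cominetti, Correa and Olver [7] showed that a steady state is reached if the constant inflow is at most the minimum cut capacity; see also Olver, Sering and Vargas Koch [12]. IDE need not reach a steady state, which raises the question whether their queues are at least bounded. The best previous result that we know of is in the recent unrefereed report of Senge [13, §10.42.1], which records this question as an open problem. For single-sink networks with constant inflow, it reports bounded queues *strictly below* the minimum cut capacity. At that capacity it reports sublinear growth, and boundedness only for parallel paths and series compositions of them. We do not use these results.

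Stability is known for several other routing rules, such as backpressure (Tassiulas and Ephremides [14]) and monotone distributed routing (Como, Lovisari and Savla [8]). Awerbuch et al. [2] and Anshelevich, Kempe and Kleinberg [1] proved that local load balancing is stable for one commodity even at full utilization. Our cut condition is of the kind used in [1], and the use of thresholds that depend only on the size of a set also goes back to that work.

FIFO networks of Kelly type, with fixed routes and constant rates below capacity, are stable (Bramson [5]). An adversary who chooses routes and injection times can make FIFO unstable at arbitrarily low rates (Bhattacharjee, Goel and Lotker [3]). In our unstable instances the rates are constant and the routes result from the equilibrium condition. Destabilizing effects of navigation systems were also found, in a different model, by Bianchin and Pasqualetti [4].

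### 1.3 Our Results

Our first main result (Theorem 3.5) is an explicit bound on the volume of any IDE in a multi-source single-sink network. It allows cycles and time-varying inflows, and it needs no slack in the capacities. It settles the boundedness question at the minimum cut capacity and gives optimal throughput under overload (Corollary 3.6). It also shows that IDE are stable whenever a planner who knows the whole future can achieve stability (Corollary 3.7).

The proof starts from the idea behind the termination theorem of [11]: flow does not leave a lightly loaded subgraph around the sink. Under permanent inflow, no fixed subgraph need remain lightly loaded. We therefore select one at each moment by maximizing a potential. At a maximizer, all other edges leading into the subgraph have long queues. They operate at full capacity, and their queues also keep flow from leaving the subgraph.

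The resulting bound is exponential in the number of edges. Theorem 4.1 shows that this is unavoidable, even in acyclic networks with unit capacities and transit times.

We then consider several sinks. Theorem 5.1 proves that every IDE in the example above is unstable. Our second main result (Theorem 5.2) gives, for each $\varepsilon\in(0,1]$, a nine-node network with four sinks and utilization at most $\varepsilon$ in which every IDE delivers less than an $\varepsilon$-fraction of the inflow. As in the non-termination instance of [11], the commodities create the delays that keep one another cycling. Here, however, the trapped volume and the period of the cycling grow without bound.

## 2 The Flow Model

We use the model of [11]. Let $G=(V,E)$ be a finite directed graph with capacities $\nu_e>0$ and transit times $\tau_e>0$. Each of finitely many commodities $i$ has a source $s_i$, a sink $t_i\ne s_i$ reachable from $s_i$, and a locally integrable inflow rate $u_i:\mathbb R_{\ge0}\to\mathbb R_{\ge0}$. We write $\delta^+_S$ for the set of edges leaving $S\subseteq V$. For $H\subseteq E$ we write $\nu(H)=\sum_{e\in H}\nu_e$, and likewise for other edge quantities. Statements about rates and derivatives are meant for almost all times.

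A flow consists of nonnegative, locally integrable edge inflow and outflow rates $f^+_{i,e}$ and $f^-_{i,e}$, with $f^-_{i,e}=0$ on $[0,\tau_e)$. Capital letters denote their integrals from time $0$, and omitting $i$ means summing over the commodities. The *queue length* and the *instantaneous travel time* of $e$ are
$$q_e(\theta)=F^+_e(\theta)-F^-_e(\theta+\tau_e),\qquad c_e(\theta)=\tau_e+\frac{q_e(\theta)}{\nu_e}.$$
The flow is *feasible* if three conditions hold. First, commodity $i$ enters at $s_i$ at rate $u_i$, is conserved at every node other than $t_i$, and is absorbed at $t_i$. Second, queues operate at capacity:
$$f^-_e(\theta+\tau_e)=\begin{cases}\nu_e&\text{if }q_e(\theta)>0,\\ \min\{f_e^+(\theta),\nu_e\}&\text{otherwise.}\end{cases}\tag{1}$$
Third, the FIFO rule holds, which we state in integrated form (cf. [6]):
$$F^-_{i,e}\big(\theta+c_e(\theta)\big)=F^+_{i,e}(\theta).\tag{2}$$

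Let $\ell_{i,v}(\theta)$ be the distance from $v$ to $t_i$ with respect to $c(\theta)$. An edge $e=vw$ is *active* for $i$ at time $\theta$ if $\ell_{i,v}(\theta)=c_e(\theta)+\ell_{i,w}(\theta)<\infty$.

**Definition 2.1.** An *IDE* is a feasible flow in which each commodity enters only edges that are active for it.

By [11, Theorem 5.8], an IDE exists in every network with bounded measurable inflow rates. This covers all instances constructed below.

The volume on edge $e$ is $L_e=F^+_e-F^-_e$, and $L=\sum_eL_e$ is the volume in the network. The volume delivered by time $\theta$ is $Z(\theta)=\sum_i\int_0^\theta u_i-L(\theta)$. From (1) we get
$$0\le q_e\le L_e\le q_e+\nu_e\tau_e.\tag{3}$$
A flow is *stable* if $L$ is bounded or, equivalently, if all queues are bounded. Constant inflow rates have *utilization at most $\lambda$* if a static multi-commodity flow with these demands uses at most $\lambda\nu_e$ of every edge $e$. For $\lambda\le1$, sending the inflow along the paths of this static flow creates no queues.

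We will repeatedly use three elementary facts.

**Observation 2.2.**

(a) If $g$ is locally absolutely continuous, $g(a)\le0$, and $g'\le0$ wherever $g>0$, then $g\le0$ from time $a$ on.

(b) Let $q,\tilde q$ be two queues with the same capacity and with inflow rates $y,\tilde y$. Wherever $q>\tilde q$, we have $(q-\tilde q)'\le y-\tilde y$.

(c) Let $T(\theta)=\theta+c_e(\theta)$ be strictly increasing with $T'\le K$ on an interval $J$. If $f^+_{i,e}\ge u$ on $J$, then $f^-_{i,e}\ge u/K$ on $T(J)$. If $f^+_{i,e}=0$ on $J$, then $f^-_{i,e}=0$ on $T(J)$.

For (a), integrate $g'$ from the last zero before a positive value. For (b), note that $q'=y-\nu$ and $\tilde q'\ge\tilde y-\nu$ by (1). For (c), apply (2) to the subintervals of $J$.

## 3 Stability of IDE Flows in Single-Sink Networks

In this section all commodities share one sink $t$, which is reachable from every node, and we drop the commodity index from the labels. Let $u_S$ be the total inflow rate of the sources in $S\subseteq V$.

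**Definition 3.1.** Let $\eta,\sigma\ge0$. The inflow rates are *$(\eta,\sigma)$-bounded* if
$$\int_a^b u_S(\theta)\,d\theta\le\big(\nu(\delta^+_S)+\eta\big)(b-a)+\sigma\qquad\text{for all }S\subseteq V\setminus\{t\}\text{ and }0\le a\le b.$$

Thus $\eta$ measures permanent overload and $\sigma$ measures bursts. Fix such inflow rates and an IDE. With $\nu_{\max}$ and $\nu_{\min}$ the largest and smallest capacity, set
$$m=|E|,\qquad \rho=\frac{\nu_{\max}}{\nu_{\min}},\qquad \Gamma=\nu_{\max}\,\tau(E),\qquad B=\sigma+\Gamma.$$

To account for bursts, define for $S\subseteq V\setminus\{t\}$
$$A_S(\theta)=\int_0^\theta\big(u_S-\nu(\delta^+_S)-\eta\big),\qquad R_S(\theta)=A_S(\theta)-\min_{0\le a\le\theta}A_S(a).$$
The running minimum is locally absolutely continuous and non-increasing. Together with Definition 3.1, this gives
$$0\le R_S\le\sigma,\qquad R_S'\ge u_S-\nu(\delta^+_S)-\eta.\tag{4}$$

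Next we describe the candidates for the lightly loaded subgraph.

**Definition 3.2.** A set $H\subseteq E$ is *rooted* if $t$ can be reached within $H$ from the head of every edge of $H$. For rooted $H$, let $W_H$ consist of $t$ and the tails of the edges in $H$, and let $S_H=V\setminus W_H$. The *boundary* $\partial H$ is the set of edges outside $H$ whose head lies in $W_H$.

The sets $\emptyset$ and $E$ are rooted. For rooted $H$, both ends of every edge of $H$ lie in $W_H$, and $\delta^+_{S_H}\subseteq\partial H$. Moreover, $H\cup\{e\}$ is rooted for every $e\in\partial H$.

Define thresholds by
$$\kappa_0=0,\qquad\kappa_{j+1}=(1+\rho)\kappa_j+(\rho+2)B.$$
For rooted $H$, let
$$N_H=\sum_{e\in\partial H}q_e+\sum_{e=vw:\ w\in S_H}L_e,\qquad \varphi_H=N_H-R_{S_H}+\kappa_{|H|}.$$
Our potential is
$$\Phi(\theta)=\max\{\varphi_H(\theta)\mid H\text{ rooted}\}.$$
The index sets of the two sums in $N_H$ partition $E\setminus H$. Hence (3) and (4) give
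$$-\sigma\ \le\ \varphi_H-q(E\setminus H)-\kappa_{|H|}\ \le\ \Gamma.\tag{5}$$

The first lemma shows that flow cannot escape from a maximizer.

**Lemma 3.3.** Let $H$ be rooted with $\varphi_H(\theta)=\Phi(\theta)$. Then, at time $\theta$,

1. every edge of $\partial H$ has a positive queue, and
2. every active edge with tail in $W_H$ belongs to $H$.

*Proof.* Let $j=|H|$. From $\varphi_H\ge\varphi_\emptyset$ and (5) we obtain
$$q(H)\le\kappa_j+B.$$
For $e\in\partial H$, the inequality $\varphi_H\ge\varphi_{H\cup\{e\}}$ and (5) give
$$q_e\ge\kappa_{j+1}-\kappa_j-B=\rho(\kappa_j+B)+B>0.$$
This proves the first statement. It also shows that for all $e\in\partial H$
$$c_e>\frac{q_e}{\nu_{\max}}\ge\frac{\kappa_j+B}{\nu_{\min}}+\tau(E)\ge c(H).\tag{6}$$

Now let $vw\notin H$ with $v\in W_H$. There is a $v$-$t$ path in $H$, so $\ell_v\le c(H)$. Consider the walk formed by $vw$ and a shortest $w$-$t$ path. Its last edge outside $H$ ends at $t$ or at the tail of an edge of $H$, and therefore lies in $\partial H$. By (6) we get $c_{vw}+\ell_w>c(H)\ge\ell_v$, so $vw$ is not active. ∎

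**Lemma 3.4.** We have $\Phi(\theta)\le\kappa_m+\eta\theta$ for all $\theta\ge0$.

*Proof.* As a maximum of finitely many locally absolutely continuous functions, $\Phi$ is locally absolutely continuous. Also $\Phi(0)=\kappa_m$. It thus suffices to show $\Phi'\le\eta$.

At almost every time $\theta$, the functions $\Phi$ and $\varphi_H$ are all differentiable and all the rate conditions hold. Fix such a time, let $H$ be a maximizer, and write $S=S_H$. The function $\Phi-\varphi_H$ has a minimum at $\theta$, so $\Phi'(\theta)=\varphi_H'(\theta)$. By definition,
$$N_H'(\theta)=\sum_{e\notin H}f^+_e(\theta)-\sum_{e=vw:\ w\in S}f^-_e(\theta)-\sum_{e\in\partial H}f^-_e(\theta+\tau_e).$$
Every edge with tail in $S$ lies outside $H$. By the second part of Lemma 3.3, no other edge outside $H$ has positive inflow. Flow conservation at the nodes of $S$ therefore shows that the first two terms add up to $u_S(\theta)$. By the first part of Lemma 3.3 and (1), the last sum equals $\nu(\partial H)\ge\nu(\delta^+_S)$. Using (4), we conclude
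$$\varphi_H'(\theta)\le u_S(\theta)-\nu(\delta^+_S)-R_S'(\theta)\le\eta.\qquad∎$$

**Theorem 3.5.** In a multi-source single-sink network with $(\eta,\sigma)$-bounded inflow rates, every IDE satisfies
$$L(\theta)\le\eta\theta+3(1+\rho)^m\big(\sigma+\nu_{\max}\tau(E)\big)\qquad\text{for all }\theta\ge0.$$

*Proof.* By (3) and (5) we have $L\le q(E)+\Gamma\le\varphi_\emptyset+B\le\Phi+B$. Solving the recursion and using $\rho\ge1$ gives
$$\kappa_m=\Big(1+\frac2\rho\Big)B\big((1+\rho)^m-1\big)\le3B(1+\rho)^m-3B.$$
The claim now follows from Lemma 3.4. ∎

**Corollary 3.6.** Let the inflow rates be constant, and let $C=3(1+\rho)^m\nu_{\max}\tau(E)$.

1. If $u_S\le\nu(\delta^+_S)$ for all $S\subseteq V\setminus\{t\}$, then every IDE satisfies $L\le C$ at all times. In particular, this holds for a single source whose inflow rate equals the minimum cut capacity.
2. In general, let $\mu$ be the maximum value of a static flow to $t$ in which each source sends at most its inflow rate. Then every IDE satisfies $Z(\theta)\ge\mu\theta-C$, while every feasible flow satisfies $Z(\theta)\le\mu\theta$.

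*Proof.* The first part is Theorem 3.5 with $\eta=\sigma=0$. For the second, the max-flow min-cut theorem gives
$$\mu=\min_{S\subseteq V\setminus\{t\}}\big(u_{V\setminus S}+\nu(\delta^+_S)\big).$$
So the rates are $(u_V-\mu,0)$-bounded, and $Z(\theta)=u_V\theta-L(\theta)\ge\mu\theta-C$. For the upper bound, take a minimizing set $S$. All delivered flow has either originated outside $S$ or left an edge of $\delta^+_S$. ∎

**Corollary 3.7.** For arbitrary inflow rates, suppose that some feasible flow has volume at most $\sigma$ at all times. Then every IDE has volume at most $3(1+\rho)^m(\sigma+\nu_{\max}\tau(E))$ at all times.

*Proof.* Consider the given feasible flow and a set $S\subseteq V\setminus\{t\}$. The volume injected in $S$ during $[a,b]$ equals the increase of the volume on the edges with tail in $S$ plus the outflow of the edges in $\delta^+_S$. This is at most $\sigma+\nu(\delta^+_S)(b-a)$. Hence the inflow rates are $(0,\sigma)$-bounded. ∎

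**Remark 3.8.** Exact shortest paths are not needed. Let $\lambda\ge1$, and consider any feasible flow that enters an edge $vw$ only when $c_{vw}+\ell_w\le\lambda\ell_v$. With the thresholds $\kappa_{j+1}=(1+\lambda\rho)\kappa_j+(\lambda\rho+\lambda+1)B$, inequality (6) becomes $c_e>\lambda c(H)$. The same proof then yields Theorem 3.5 with $1+\lambda\rho$ in place of $1+\rho$.

## 4 Long Queues in Single-Sink Networks

For unit capacities and transit times and $(0,0)$-bounded inflow rates, Theorem 3.5 gives $L\le3m2^m$. We now show that the exponential dependence on $m$ is necessary.

**Theorem 4.1.** For every $n\ge0$ there is an acyclic single-sink network with $6n+17$ edges, all of capacity and transit time $1$, and with piecewise constant $(0,0)$-bounded inflow rates, in which every IDE reaches a volume of at least $17\cdot(3/2)^n$.

The network consists of stages $0,\dots,n$, which share the sink $t$. Stage $0$ is a path $P_0$ of 17 edges from a node $a_0$ to $t$. Stage $k\ge1$ consists of

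- a path $P_k=(a_k,b_k,t)$,
- a node $x_k$ with edges to $a_{k-1}$ and $a_k$, and
- a node $y_k$ with edges to $a_{k-1}$ and $b_k$.

The idea is to use the congestion on $P_{k-1}$ to fill both queues of $P_k$, one after the other. Their lengths then add up in the label of $a_k$.

*Proof of Theorem 4.1.* Let $\Lambda_k=17\cdot(3/2)^k$. By induction on $k$, we construct an inflow schedule $\Sigma_k$ of finite duration for the initially empty stages $0,\dots,k$ with three properties:

1. At every moment, the current inflow rates can be routed as a static flow within these stages.
2. The resulting IDE is unique.
3. At the end of the schedule, $P_k$ carries a volume of at least $\Lambda_k$.

The first property implies that the rates are $(0,0)$-bounded, so $\Sigma_n$ proves the theorem. The schedule $\Sigma_0$ injects at $a_0$ at rate $1$ for 17 time units.

The schedule $\Sigma_{k+1}$ injects at $a_{k+1}$ at rate $1$ throughout. After two time units, both edges of $P_{k+1}$ permanently receive flow at rate $1$ along this path. Any additional flow entering one of them therefore increases its queue by the same amount for the rest of the schedule. We then perform twelve rounds, each consisting of three steps:

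- Run $\Sigma_k$.
- Inject at rate $1$ for $\Lambda_k/8$ time units, at $x_{k+1}$ in rounds 1–6 and at $y_{k+1}$ in rounds 7–12.
- Wait until the stages $0,\dots,k$ and the edges leaving $x_{k+1}$ and $y_{k+1}$ are empty.

The first property holds because the inflow of the second step could be routed along $P_k$. No edge leads from the stages $0,\dots,k$ into stage $k+1$, so the first step behaves as in the induction hypothesis.

The path $P_k$ loses volume at rate at most $1$. By (3), the label $\ell_{a_k}$ is at least the volume on $P_k$. Hence $\ell_{a_k}\ge7\Lambda_k/8$ during every second step. On the other hand, $\ell_{a_{k+1}}\le2+6\Lambda_k/8$ in rounds 1–6, and $\ell_{b_{k+1}}\le1+6\Lambda_k/8$ in rounds 7–12. Since $\Lambda_k>16$, all flow of the second step must go to $P_{k+1}$.

No other route choices occur. So the IDE is unique, and each third step has a fixed finite length. After twelve rounds both queues of $P_{k+1}$ have length $3\Lambda_k/4$, which gives a volume of at least $\Lambda_{k+1}$. ∎

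## 5 Instability of IDE Flows in Multi-Sink Networks

We now show that Theorem 3.5 has no counterpart for several sinks, even with a single source and constant inflow rates.

### 5.1 Two Sinks

**Theorem 5.1.** In the network of Section 1.1, whose constant inflow rates have utilization at most $0.98$, every IDE satisfies $L(\theta)\ge\theta/50$ for all $\theta\ge0$.

*Proof.* Flow arrives at each of $x$ and $z$ at rate at most $1$, so $xs$, $xt_2$, $zt_1$ and $zt_2$ never have a queue. In particular $\ell_{2,x}=\ell_{2,z}=1$.

Suppose that one of $sx$ and $sz$ has a strictly longer queue than the other. Then commodity 2 avoids it, so its inflow rate is at most $0.48+1$, while that of the other edge is at least $1.48$. By Observation 2.2(a) and (b), the two queues are always equal.

Let $c\ge4$ be the common travel time of these two edges, and let $T(\theta)=\theta+c(\theta)$. Where the queues are positive, $T'$ is half the total rate at which flow leaves $s$. Where they vanish, $T'=1$. Hence
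$$0.98\le T'\le1.48,\qquad c'\le\tfrac12.$$

Let $h=c_{xt_1}$, so that $\ell_{1,s}=c+\min\{h,2\}$. Commodity 1 behaves as follows:

- At $s$, it enters $sx$ if $h<2$, and $sz$ if $h>2$.
- At $x$, it enters $xt_1$ if $h<1+\ell_{1,s}$, and $xs$ if $h>1+\ell_{1,s}$.

Where $h>c+3$, the edge $xt_1$ has a queue and no inflow, so $(h-c)'=-T'<0$. Thus $h\le c+3$ at all times.

Call $\alpha$ a *restart time* if $h(\alpha)\le2$ and $sx$ carries no flow of commodity 1 at time $\alpha$. Time $0$ is a restart time.

**Claim 1.** For every restart time $\alpha$ there are $d\ge4$ and a restart time $\alpha''\in(\alpha+d,\alpha+5d]$ such that $h<2$ on $(\alpha,\alpha+d)$.

*Proof of Claim 1.* No flow of commodity 1 reaches $x$ during $(\alpha,T(\alpha))$, so $h<2$ on $(\alpha,T(\alpha)]$. By Observation 2.2(c), the flow of commodity 1 that enters $sx$ while $h<2$ later reaches $x$ at rate at least $0.48/1.48>0.3$. While it arrives and $h\le3$, all of it enters $xt_1$, and $h'\ge29$.

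Consequently, $h$ first reaches $2$ again at a time $\alpha'\in(T(\alpha),T(\alpha)+1)$. The arrivals continue until $T(\alpha')$, so $h>2$ on $(\alpha',T(\alpha')]$. As commodity 1 avoids $sx$ while $h>2$, the function $h$ then falls with slope $-1$ until it reaches $2$. This happens at a restart time $\alpha''$, and $h\le c+3$ gives
$$\alpha''\le T(\alpha')+c(T(\alpha'))+1.$$
Let $d=\alpha'-\alpha\ge c(\alpha)\ge4$. From $c'\le1/2$ we get $c(\alpha')\le3d/2$ and $c(T(\alpha'))\le\frac32c(\alpha')\le9d/4$. Therefore
$$\alpha''-\alpha\le d+\tfrac32d+\tfrac94d+1\le5d.\qquad∎$$

Applying Claim 1 repeatedly, we see that $h<2$ for at least a fifth of every interval $[0,\theta]$. Thus $F^+_{1,sx}(\theta)\ge0.096\,\theta$. Of this volume, at most $L(\theta)$ is still on $sx$ or $xt_1$, at most $0.01\,\theta$ has left $xt_1$, and the rest has entered $xs$. So
$$F^+_{xs}(\theta)\ge0.086\,\theta-L(\theta).$$
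The edges $sx$ and $sz$ together release a volume of at most $2\theta$ by time $\theta$. Hence $Z(\theta)\le2\theta-F^+_{xs}(\theta)$, and
$$L(\theta)=1.96\,\theta-Z(\theta)\ge0.046\,\theta-L(\theta).$$
This gives $L(\theta)\ge0.023\,\theta$. ∎

### 5.2 Four Sinks and Arbitrarily Low Utilization

In the previous instance, one commodity is misled for a part of the time. With three narrow edges per commodity, all commodities can be misled all of the time.

**Theorem 5.2.** For every $\varepsilon\in(0,1]$ there is a network with nine nodes, one source and four commodities with distinct sinks, each with constant inflow rate $\varepsilon$, such that the utilization is at most $\varepsilon$ and every IDE satisfies
$$Z(\theta)\le\tfrac34\varepsilon^2\theta\qquad\text{and}\qquad L(\theta)\ge3\varepsilon\theta\qquad\text{for all }\theta\ge0.$$

The nodes are $s$ and $x_j,t_j$ for $j\in\mathbb Z/4\mathbb Z$. Commodity $i$ travels from $s$ to $t_i$. For all $i,j\in\mathbb Z/4\mathbb Z$ we have the following edges.

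| name | edge | $\tau_e$ | $\nu_e$ |
|---|---|---|---|
| road $e_j$ | $sx_j$ | $30/\varepsilon$ | $1$ |
| return edge | $x_js$ | $5$ | $1$ |
| exit of commodity $i$ | $x_it_i$ | $9$ | $1$ |
| shortcut $r\in\{1,2,3\}$ of commodity $i$ | $x_{i+r}t_i$ | $r$ | $\varepsilon^2/16$ |

Routing commodity $i$ along $e_i$ and its exit shows that the utilization is at most $\varepsilon$. We will prove that in an IDE each commodity instead heads for its three shortcuts in turn and never uses its exit.

Return edges and exits never have a queue, and only commodity $i$ enters an edge leading to $t_i$. Write $h_{ij}$ for the travel time of $x_jt_i$. Shortest paths are simple, so $\ell_{i,s}=\min_j(c_{e_j}+h_{ij})$, and every IDE obeys two rules:

- **(R1)** The road $e_j$ is active for $i$ if and only if $j$ minimizes $c_{e_j}+h_{ij}$.
- **(R2)** Flow of commodity $i$ arriving at $x_j$ enters $x_jt_i$ if $h_{ij}<5+\ell_{i,s}$. It enters the return edge if $h_{ij}>5+\ell_{i,s}$.

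We first determine the flow pattern under the assumption that the roads are equally congested. Let $r_n=1+(n\bmod3)$.

**Lemma 5.3.** Consider an IDE in which the four roads have equal queue lengths throughout $[0,\Theta]$, and fix a commodity $i$. Then there are times $0=\alpha_0<\alpha_1<\cdots$ with $\alpha_{n+1}-\alpha_n\ge30$ such that $e_{i+r_n}$ is the only active road for $i$ on $(\alpha_n,\alpha_{n+1})\cap[0,\Theta]$.

*Proof.* We follow the flow forward in time and stop at time $\Theta$. The times $\alpha_n$ beyond $\Theta$ play no role.

Let $c\ge30/\varepsilon$ be the common travel time of the roads, and let $T(\theta)=\theta+c(\theta)$. Flow leaves $s$ at a total rate between $4\varepsilon$ and $4\varepsilon+4$. Where the road queues are positive, $T'$ is a quarter of this rate, and elsewhere $T'=1$. Hence
$$\varepsilon\le T'\le2,\qquad c'\le1.$$

Write $h_r=h_{i,i+r}$, so that $h_0=9$, and let $g=\min_rh_r$. Then $\ell_{i,s}=c+g$, and the active roads correspond to the minimizers of $h_r$.

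Suppose that $r\ne0$ is the unique minimizer on an interval $J$. By Observation 2.2(c), during $T(J)$ commodity $i$ arrives at $x_{i+r}$ at rate at least $\varepsilon/2$ and at no other node $x_j$. This rate is at least eight times the capacity of a shortcut. By (R2),
$$h_r'\ge7\quad\text{on }T(J)\text{ wherever }h_r<5+c+g,\text{ in particular wherever }h_r\le9.\tag{7}$$
While shortcut $r$ receives no flow, $h_r$ falls with slope $-1$ until it reaches $r$.

We construct the times $\alpha_n$ inductively. With $\beta_n=T(\alpha_n)$ and $(a,b,p)=(r_n,r_{n+1},r_{n+2})$, we maintain the following properties:

- **(I1)** The index $a$ is the unique minimizer on $(\alpha_n,\beta_n]$, and $h_a(\beta_n)=a$.
- **(I2)** $h_b(\beta_n)\le8$.
- **(I3)** If $n\ge1$, then $h_p(\beta_n)=5+c(\beta_n)+a$.

They hold for $n=0$, since $(h_1,h_2,h_3)=(1,2,3)$ up to time $\beta_0$. Assume that they hold for $n$.

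*Step 1: the shortcuts without inflow.* We first note that
$$h_b<h_p\quad\text{and}\quad h_b\le8<h_0\tag{8}$$
hold on $[\beta_n,T(\beta_n)+2]$ for as long as shortcuts $b$ and $p$ receive no flow. For $n=0$ we have $h_b=2$ and $h_p=3$. For $n\ge1$, property (I3) shows that $h_p$ starts above $h_b$ and falls with slope $-1$ to a value of at least $3+a\ge4$. Meanwhile $h_b$ falls with the same slope until it reaches $b\le3$. This proves (8).

*Step 2: the switch from $a$ to $b$.* By (I1), only shortcut $a$ receives flow of commodity $i$ during $(\beta_n,T(\beta_n))$. By (7) and (8), the function $h_a$ first meets $h_b$ at a time
$$\alpha_{n+1}\in(\beta_n,\beta_n+1],$$
and $a$ is the unique minimizer on all of $(\alpha_n,\alpha_{n+1})$. In particular $\alpha_{n+1}-\alpha_n\ge30$.

Therefore, throughout $(\beta_n,\beta_{n+1})$, statement (7) holds for $r=a$ and shortcuts $b$ and $p$ receive no flow. Since $T'\le2$, we have
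$$T(\beta_n)<\beta_{n+1}\le T(\beta_n)+2,$$
so (8) holds up to time $\beta_{n+1}$. As $h_b\le8$ is non-increasing and $h_a$ increases wherever it is at most $9$, we have $h_a>h_b$ on $(\alpha_{n+1},\beta_{n+1}]$. Thus $b$ is the unique minimizer on this interval.

From time $\zeta=\beta_n+7$ until $\beta_{n+1}$ we have $g=h_b=b$. This proves (I1) for $n+1$. Moreover $h_p(\beta_{n+1})\le5+a\le8$, which is (I2) for $n+1$.

*Step 3: the final level of shortcut $a$.* Let $D=h_a-(5+c+b)$. Property (I3) for $n+1$ states that $D(\beta_{n+1})=0$.

On $[\beta_n,\beta_{n+1}]$ we have $g\le8$. Wherever $D>7$, we thus have $h_a>5+c+g$, so shortcut $a$ receives no flow and $D'=-T'<0$. Since $D(\beta_n)<0$, it follows that $D(\zeta)\le7$. In the other direction,
$$D(\zeta)\ge-8-c(\zeta)\ge-15-c(\beta_n).$$
On $[\zeta,\beta_{n+1}]$ we have $g=b$. There, (R2) and (7) give
$$D'=-T'\le-\varepsilon\ \text{ where }D>0,\qquad D'\ge7-c'\ge6\ \text{ where }D<0.$$
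This interval has length at least $c(\beta_n)-7$. Because $c(\beta_n)\ge30/\varepsilon$, this length exceeds both $7/\varepsilon$ and $(15+c(\beta_n))/6$. So $D$ reaches $0$ within the interval and, by Observation 2.2(a), stays there. ∎

It remains to show that the road queues are equal in *every* IDE. We will deduce this from the symmetry of the network and a local uniqueness statement.

**Lemma 5.4.** Let $f$ and $\tilde f$ be two IDE whose commodity-wise edge inflow rates agree on $[0,\theta_0]$. Then there is a $\xi\in(0,1]$ such that on $[0,\theta_0+\xi]$ the two flows have the same queues, the same commodity-wise arrival rates at all nodes, and the same commodity-wise inflow rates on all edges other than the roads.

*Proof.* All transit times are at least $1$, so by (2) the arrival rates agree up to time $\theta_0+1$.

Call a pair $(i,j)$ *tight* if $e_j$ is active for $i$ at time $\theta_0$. A tight pair satisfies $h_{ij}<\ell_{i,s}$ at that time. By continuity, there is a $\xi\in(0,1]$ such that on $[\theta_0,\theta_0+\xi]$, in both flows, this inequality persists and only roads of tight pairs are active. By (R2), for a tight pair all flow of commodity $i$ arriving at $x_j$ enters $x_jt_i$. Hence $h_{ij}=\tilde h_{ij}$ on this interval for all tight pairs.

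*The roads.* Commodity $i$ leaves $s$ at the same total rate in both flows. By (R1), with sums over the $j$ for which $(i,j)$ is tight,
$$\sum_j(c_{e_j}+h_{ij})\big(f^+_{i,e_j}-\tilde f^+_{i,e_j}\big)\le0,\qquad\sum_j(\tilde c_{e_j}+h_{ij})\big(\tilde f^+_{i,e_j}-f^+_{i,e_j}\big)\le0.$$
We add these inequalities, sum over $i$, and apply Observation 2.2(b). This yields
$$\frac12\,\frac{d}{d\theta}\sum_j(q_{e_j}-\tilde q_{e_j})^2\le\sum_j(q_{e_j}-\tilde q_{e_j})\big(f^+_{e_j}-\tilde f^+_{e_j}\big)\le0.$$
So the road queues agree on $[\theta_0,\theta_0+\xi]$. The labels $\ell_{i,s}$ agree as well, since they are attained by tight pairs.

*The other edges.* Consider a shortcut $x_jt_i$ at a time with $h_{ij}>\tilde h_{ij}$. If $f$ sends flow into it, then $\tilde h_{ij}<h_{ij}\le5+\ell_{i,s}$, and $\tilde f$ sends all arriving flow of commodity $i$ into it. In any case, its inflow rate under $f$ is at most that under $\tilde f$. By Observation 2.2(a) and (b), and the same argument with the flows exchanged, the shortcut queues agree.

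Where this common queue is positive, its derivative determines the inflow rate. Where it vanishes, all arriving flow of commodity $i$ enters the shortcut by (R2). The latter also holds for the exits at all times. Flow conservation then determines the inflow rates of the return edges. ∎

*Proof of Theorem 5.2.* Let $f$ be an IDE. Increasing all node and commodity indices by one is a symmetry of the instance, so it maps $f$ to an IDE $\tilde f$. Let $\theta_0\ge0$ be the supremum of the times up to which $f$ and $\tilde f$ agree, and suppose that it is finite.

By Lemma 5.4, the queues of the two flows agree on some interval $[0,\theta_0+\xi]$. This means that in $f$ the four roads have equal queues there. By Lemma 5.3, at all but finitely many times of this interval each commodity has exactly one active road. This road is the same in both flows, because their queues agree. Since the arrival rates at $s$ also agree, so do the inflow rates of the roads. Together with Lemma 5.4, this contradicts the choice of $\theta_0$.

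Hence $f=\tilde f$, and Lemma 5.3 applies for every $\Theta$. In particular, commodity $i$ never enters $e_i$, so no exit is used. All delivered flow passes through one of the twelve shortcuts. Thus
$$Z(\theta)\le12\cdot\frac{\varepsilon^2}{16}\,\theta=\frac34\varepsilon^2\theta\qquad\text{and}\qquad L(\theta)=4\varepsilon\theta-Z(\theta)\ge3\varepsilon\theta.\qquad∎$$

## 6 Summary and Open Problems

With one sink, routing along currently shortest paths is stable whenever any routing is, and it attains the maximum throughput under constant overload. The worst-case volume in the network is exponential in the number of edges. Our lower bound uses several sources with time-varying rates. We do not know whether constant rates admit a bound that is polynomial in $m$, $\rho$ and $\nu_{\max}\tau(E)$.

With two sinks, stability can fail strictly below capacity. With four sinks, no positive bound on the utilization guarantees it. It remains open whether such a bound exists for two or three sinks. Both unstable instances also rely on directed cycles, and it would be interesting to decide whether IDE are stable below capacity in acyclic multi-sink networks.

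## References

[1] E. Anshelevich, D. Kempe and J. Kleinberg. Stability of load balancing algorithms in dynamic adversarial systems. *SIAM J. Comput.* 37, 2008.

[2] B. Awerbuch, P. Berenbrink, A. Brinkmann and C. Scheideler. Simple routing strategies for adversarial systems. In *Proc. FOCS*, 2001.

[3] R. Bhattacharjee, A. Goel and Z. Lotker. Instability of FIFO at arbitrarily low rates in the adversarial queueing model. *SIAM J. Comput.* 34, 2005.

[4] G. Bianchin and F. Pasqualetti. Navigation systems may deteriorate stability in traffic networks. arXiv:2003.10018.

[5] M. Bramson. Convergence to equilibria for fluid models of FIFO queueing networks. *Queueing Systems* 22:5–45, 1996.

[6] R. Cominetti, J. Correa and O. Larré. Dynamic equilibria in fluid queueing networks. *Oper. Res.* 63:21–34, 2015.

[7] R. Cominetti, J. Correa and N. Olver. Long-term behavior of dynamic equilibria in fluid queuing networks. *Oper. Res.* 70, 2022.

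[8] G. Como, E. Lovisari and K. Savla. Throughput optimality and overload behavior of dynamical flow networks under monotone distributed routing. arXiv:1308.1993.

[9] L. Graf and T. Harks. A finite time combinatorial algorithm for instantaneous dynamic equilibrium flows. *Math. Program.* 197:761–792, 2023.

[10] L. Graf and T. Harks. The price of anarchy for instantaneous dynamic equilibria. arXiv:2007.07794.

[11] L. Graf, T. Harks and L. Sering. Dynamic flows with adaptive route choice. *Math. Program.* 183:309–335, 2020. Theorem numbers refer to arXiv:1811.07381.

[12] N. Olver, L. Sering and L. Vargas Koch. Continuity, uniqueness and long-term behavior of Nash flows over time. In *Proc. FOCS 2021*, 851–860.

[13] S. Senge. LAIF: Autoresearch for the rest of us. A framework for open computational problems, with its results of October and November 2026. arXiv:2612.01141.

[14] L. Tassiulas and A. Ephremides. Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. *IEEE Trans. Automat. Control* 37, 1992.

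[15] W. S. Vickrey. Congestion theory and transport investment. *Amer. Econ. Rev.* 59:251–260, 1969.
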